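# Pomset Bisimilarity Is EXPSPACE-Complete on Safe Nets, and Undecidable Where History Preserving Bisimilarity Is Not

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1993 Lalita Jategaonkar and Albert Meyer determined the complexity of a long list of semantic equivalences on finite safe Petri nets. Pomset bisimilarity resisted their classification: they showed it to be EXPTIME-hard and in EXPSPACE.

This paper closes the gap by proving it EXPSPACE-complete. The same construction makes pomset bisimilarity undecidable on the process algebra PA, even for normed processes. In contrast, I show that the finer history preserving bisimilarity is decidable on all of PA. The decision procedure adapts *linkings*, which van Glabbeek introduced to define structure preserving bisimilarity; they also serve to check one step of the lower bound for nets.

## 1 Introduction

A *pomset* is a partially ordered multiset of actions. It records which actions occur in a run of a system, and which of them depend on which. Boudol and Castellani [BC87] obtained one of the first causal equivalences by using pomsets as the moves of a bisimulation. In *pomset bisimilarity*, a finite run of one system must be answered by a run of the other with the same pomset. The comparison then starts afresh from the states reached.

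*History preserving bisimilarity* [RT88, GG01] is finer. Its moves are single actions, but the answer must have the same causes among all actions performed so far.

Vogler [Vog91] showed history preserving bisimilarity to be decidable on finite safe nets. Jategaonkar and Meyer [JM96] proved it EXPTIME-complete, as are interleaving and step bisimilarity, whereas trace equivalence is EXPSPACE-complete. Pomset bisimilarity lies between step and history preserving bisimilarity, so one might expect it to be EXPTIME-complete too. Yet their upper bound for it was EXPSPACE. I know of no later improvement of either of their bounds.

### 1.1 Linkings

Van Glabbeek [vG15] proposed to relate two states of Petri nets by a *linking*, a pairing of their tokens. Matching transitions consume linked tokens, and the tokens they produce are linked in turn. A linking mentions only the present state, and yet it guarantees that all future runs are matched with their causal structure intact. I use this observation in two ways.

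First, a linking does not tell which transition produced a token. Two runs may thus end in linked markings although the linked tokens have different causal pasts. Pomset bisimilarity forgets these pasts after each move. Linkings can therefore certify, in Lemma 1, the markings reached by decoys that imitate every unfinished run of a system, but none of its finished runs.

Second, where the past is remembered, it can be traded for a linking. I extend this from tokens to the components of fork-join processes. There it reduces history preserving bisimilarity to a problem about sequential processes.

### 1.2 Results

The entries in bold are the contributions of this paper.

| | Interleaving bisimilarity | Pomset bisimilarity | History preserving bisimilarity |
|---|---|---|---|
| Finite safe nets | EXPTIME-complete [JM96] | **EXPSPACE-complete** (Thm. 2) | EXPTIME-complete [JM96] |
| Normed PA | decidable [HJ99] | **undecidable** (Thm. 3) | **decidable, also without normedness** (Thm. 5) |

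In both rows pomset bisimilarity is harder than a coarser and a finer equivalence. In the first row this presupposes EXPTIME $\neq$ EXPSPACE.

PA is the algebra of choice, sequential composition, parallel composition without communication, and guarded recursion. History preserving bisimilarity was known to be decidable on its two best-known fragments. On the sequential fragment BPA it is ordinary bisimilarity [CHS95]. On the parallel fragment BPP it coincides with the distributed bisimilarity of Castellani and Hennessy [CH89], and can be decided in polynomial time; see [FJLS10] and the references there. It is also decidable on bounded nets [MP97, CG23], but not on all finite nets [Jan95, Esp98]. I am not aware of an earlier decision procedure for it on PA.

### 1.3 Decoys

A classical example, see [GG01], is that adding the summand $a\cdot b$ to $a\cdot(b+c)+(a\parallel b)$ does not change it up to pomset bisimilarity. The short run of the new summand is answered by one old summand, and its long run by another.

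I turn this into a reduction. Let $A$ be a sequential system, and consider $b\parallel a\cdot A\cdot c$. Its runs are answered by three decoys:

- $b\cdot a\cdot A\cdot c$ answers the run consisting of $b$ alone,
- $a\cdot(b\parallel A\cdot c)$ answers the runs without $b$,
- $(b\parallel a\cdot A)\cdot c$ answers the runs with $a$ and $b$ but without $c$.

In each case the decoy is left with exactly the right behaviour. Only the finished runs remain unanswered. A fourth summand $b\parallel a\cdot B\cdot c$ answers those iff the language of $A$ is included in that of $B$. So pomset bisimilarity contains a linear time problem.

## 2 Petri nets

A *net* has finite sets of places and transitions, and an initial marking. A *marking* is a multiset of places. Each transition $t$ has a label $\ell(t)$, a nonempty multiset ${}^\bullet t$ of preplaces and a multiset $t^\bullet$ of postplaces. It can fire in $M$ if ${}^\bullet t\le M$, yielding $M-{}^\bullet t+t^\bullet$. There are no silent labels. A net is *safe* if all its reachable markings are sets. Let $\mathit{Tr}(N)$ be the set of label sequences of the finite firing sequences from the initial marking of $N$.

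A *run* of a safe net is a nonempty finite firing sequence from a reachable marking. Each token consumed in a run was present at its start, or was produced by a unique earlier firing. Order the firings by the transitive closure of "produces a token consumed by". The isomorphism class of this labelled partial order is the *pomset* of the run.

**Definition 1** [BC87]. A *pomset bisimulation* between two safe nets is a relation between their reachable markings such that each run from one of two related markings is matched by a run from the other, with the same pomset and ending in related markings. The nets are *pomset bisimilar* if such a relation relates their initial markings.

**Theorem 1** [JM96]. On finite safe nets without silent transitions, deciding whether $\mathit{Tr}(N)=\mathit{Tr}(N')$ is EXPSPACE-hard, and pomset bisimilarity is in EXPSPACE.

Trace inclusion is then EXPSPACE-hard as well. Namely, let $A$ start with a choice between two fresh actions, the first starting $N$ and the second $N'$. Let $B$ be the same with $N$ and $N'$ exchanged. Then $\mathit{Tr}(A)\subseteq \mathit{Tr}(B)$ iff $\mathit{Tr}(N)=\mathit{Tr}(N')$.

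## 3 Structure preserving bisimulations

**Definition 2** [vG15]. A *linking* $l$ between two nets is a multiset of *links*, each a pair of a place of the first net and a place of the second. Its two projections $\pi_1(l)$ and $\pi_2(l)$ are markings.

A set $\mathcal B$ of linkings is an *sp-bisimulation* if the following holds, also with the nets exchanged. Whenever $d\le l\in\mathcal B$ and $\pi_1(d)={}^\bullet t_1$, there are a transition $t_2$ and a linking $\bar d$ with
$$\ell(t_2)=\ell(t_1),\quad \pi_2(d)={}^\bullet t_2,\quad \pi_1(\bar d)=t_1^\bullet,\quad \pi_2(\bar d)=t_2^\bullet,\quad l-d+\bar d\in\mathcal B .$$

Write $\mathit{id}_M$ for the linking that pairs each token of $M$ with itself. The next fact is implicit in [vG15].

**Proposition 1.** Let $\mathcal B$ be an sp-bisimulation between safe nets. The pairs of reachable markings $(\pi_1(l),\pi_2(l))$ with $l\in\mathcal B$ form a pomset bisimulation.

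*Proof.* Match a run firing by firing, as prescribed by Definition 2. Throughout, each link joins either two tokens that were present at the start, or two tokens produced by corresponding firings. Corresponding firings consume linked tokens, so they have corresponding immediate causes. Hence the two runs have the same pomset. They end in a linking from $\mathcal B$. ∎

## 4 Pomset bisimilarity on safe nets is EXPSPACE-complete

Let $A$ and $B$ be disjoint safe nets that do not use the labels $a,b,c$. I construct nets $N^+$ and $N^-$ with the same places. These are:

- the *body places*: those of $A$ and $B$, two locks $k_A,k_B$, and a place $z$;
- the *opening places* $O=\{p,q\}\cup\{r_{ij}\mid i,j\in\{1,2,3\},\ i\ne j\}$;
- a fresh copy $x'$ of each place $x\in P_1\cup Q_1$, where
$$P_i=\{p\}\cup\{r_{ij}\mid j\neq i\},\qquad Q_i=\{q\}\cup\{r_{ji}\mid j\ne i\}.$$

Write $P'$ and $Q'$ for the sets of copies of $P_1$ and $Q_1$. Let $I_A$ be the initial marking of $A$ plus a token on $k_A$, and define $I_B$ likewise. The initial marking of both nets is $O$.

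The *body transitions* are:

- the transitions of $A$, each with $k_A$ as an additional pre- and postplace;
- the transitions of $B$, treated likewise with $k_B$;
- two transitions $c_A$ and $c_B$ labelled $c$, with preplaces $k_A+z$ and $k_B+z$ respectively, and without postplaces.

In addition there are five *branches*. Branch $i$ consists of a transition $a_i$ labelled $a$ and a transition $b_i$ labelled $b$. They are displayed here as preplaces $\to$ postplaces.

| $i$ | $a_i$ | $b_i$ | imitates |
|---|---|---|---|
| 1 | $Q_1\to I_A+z$ | $P_1\to\emptyset$ | $b\parallel a\cdot A\cdot c$ |
| 2 | $Q_2\to I_B+z$ | $P_2\to\emptyset$ | $b\parallel a\cdot B\cdot c$ |
| 3 | $Q_3\to I_A$ | $P_3\to z$ | $(b\parallel a\cdot A)\cdot c$ |
| 4 | $Q'\to I_A+z$ | $P_1+Q_1\to Q'$ | $b\cdot a\cdot A\cdot c$ |
| 5 | $P_1+Q_1\to P'+I_A+z$ | $P'\to\emptyset$ | $a\cdot(b\parallel A\cdot c)$ |

The net $N^+$ has all these transitions, and $N^-$ has all except $a_1$ and $b_1$.

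No transition puts tokens on $O$. All $P_i$ contain $p$, all $Q_i$ contain $q$, and $P_i\cap Q_j\neq\emptyset$ iff $i\ne j$. Hence a run from $O$ uses exactly one branch, and fires each of its two transitions at most once. So at most one of $A$ and $B$ is started, at most once, and $z$ receives at most one token. Therefore both nets are safe.

Because of the locks, the $a$-labelled firing and the body firings of a run form a chain. After $c$ no body transition can fire.

**Lemma 1.** Let $R=\{r_{23},r_{32}\}$, and let $M$ range over the markings of the body places. The following linkings form an sp-bisimulation between $N^+$ and $N^-$:

- (L1) $\mathit{id}_{M'}$, for any marking $M'$ that contains neither $P_1$ nor $Q_1$;
- (L2) $\mathit{id}_{M+R}+\{(x,x')\mid x\in Q_1\}$;
- (L3) $\mathit{id}_{M+R}+\{(x,x')\mid x\in P_1\}$;
- (L4) $\mathit{id}_{M}+\{(r_{23},r_{12}),(r_{32},r_{21})\}$.

*Proof.* In (L1) neither $a_1$ nor $b_1$ is enabled, now or later. Every other transition is matched by itself.

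In the other three cases a body transition is matched by itself, which preserves the form of the linking. In (L4) no further transition is enabled.

In (L2) the only further enabled transitions are $a_1$ on the left and $a_4$ on the right. In (L3) they are $b_1$ and $b_5$. In both cases the two transitions have the same label, consume exactly the links $(x,x')$, and have the same postplaces. Linking those postplaces by the identity yields a linking of the form (L1). ∎

**Lemma 2.** $N^+$ and $N^-$ are pomset bisimilar iff $\mathit{Tr}(A)\subseteq\mathit{Tr}(B)$.

*Proof.* Let $p_w$ be the pomset consisting of the chain $a\,w\,c$ and one action $b$ that is concurrent with the entire chain.

Suppose the nets are pomset bisimilar, and let $w\in\mathit{Tr}(A)$. Through branch 1, $N^+$ has a run from $O$ with pomset $p_w$. So $N^-$ has one too. It cannot use branch 4 or 5, where $a$ and $b$ are ordered. It cannot use branch 3, where $c$ consumes the token produced by $b$. So it uses branch 2, and $w\in\mathit{Tr}(B)$.

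Now suppose $\mathit{Tr}(A)\subseteq\mathit{Tr}(B)$. Take the pomset bisimulation given by Lemma 1 and Proposition 1. Add all pairs of reachable markings in which no transition is enabled, and add the pair $(O,O)$. Only the runs from $O$ need to be checked.

A run of either net that uses one of the branches 2–5 is also a run of the other net. Its first transition removes a token from each of $P_1$ and $Q_1$, so its final marking is linked with itself by (L1).

For a run of $N^+$ that uses branch 1 there are four cases.

1. It consists of $b_1$ alone, and ends in $Q_1+R$. Answer with $b_4$, ending in $Q'+R$. These markings are linked by (L2).

2. It contains $a_1$ but not $b_1$, and ends in some $M+P_1+R$. Answer with $a_5$, followed by the same body transitions. Both pomsets are the same chain. The answer ends in $M+P'+R$, so (L3) applies.

3. It contains $a_1$ and $b_1$ but not $c_A$, and ends in some $M+R$. Answer with $b_3$ and $a_3$, followed by the same body transitions. Since $z$ is not consumed, in both runs $b$ is concurrent with the chain of all other firings. The answer ends in $M+\{r_{12},r_{21}\}$, so (L4) applies. The token on $z$ stems from $a$ on the left and from $b$ on the right, but the linking does not record this.

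4. It contains $a_1$, $b_1$ and $c_A$. Then its pomset is $p_w$ for some $w\in\mathit{Tr}(A)\subseteq \mathit{Tr}(B)$. Answer with $b_2$, $a_2$, a firing sequence of $B$ labelled $w$, and $c_B$. This run has pomset $p_w$ too. In neither final marking is any transition enabled. ∎

**Theorem 2.** Pomset bisimilarity of finite safe nets is EXPSPACE-complete.

*Proof.* The nets $N^+$ and $N^-$ can be computed from $A$ and $B$ in logarithmic space. So hardness follows from Lemma 2 and the hardness of trace inclusion. Membership is part of Theorem 1. ∎

A step from $O$, meaning a run of pairwise concurrent firings, never falls under case 4. Thus $N^+$ and $N^-$ are always step bisimilar, and the lower bound persists for nets that are known to be so.

## 5 PA

The *terms* of PA are given by
$$t ::= a \;\mid\; X \;\mid\; t+t \;\mid\; t\cdot t \;\mid\; t\parallel t ,$$
where $a$ is an action and $X$ a variable. The operator $\cdot$ binds strongest and $+$ weakest. A *specification* has finitely many variables, each with an equation $X=t_X$. It must be *guarded*: the relation "$Y$ occurs in $t_X$ outside all right operands of $\cdot$" is acyclic. Therefore a positive integer $\mu(t)$ is well defined by
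$$\mu(a)=1,\quad \mu(X)=\mu(t_X),\quad \mu(t\cdot u)=\mu(t),\quad \mu(t+u)=\mu(t\parallel u)=\mu(t)+\mu(u).$$
A *process* is a term or the terminated process $\varepsilon$.

To record causality, an action that has been performed is replaced by a fresh *event*. A *history* is built from processes and distinct events by means of $\cdot$ and $\parallel$. Write $\mathit{ev}(G)$ for the set of events of a history $G$. It is *done* if it is built from events and $\varepsilon$ only. In any history $G\cdot H$, I require that $G$ is done or $H$ has no events.

The label $\lambda=(e,a,K)$ of a *move* consists of a fresh event $e$, an action $a$ and a set $K$ of *causes*. The choice of fresh names is immaterial. The moves are generated by these rules:

- $a\xrightarrow{(e,a,\emptyset)}e$.
- $t+u$ has the moves of $t$ and of $u$, and $X$ has the moves of $t_X$.
- If $G\xrightarrow{\lambda}G'$, then $G\parallel H\xrightarrow{\lambda}G'\parallel H$, $\;H\parallel G\xrightarrow{\lambda}H\parallel G'$ and $G\cdot H\xrightarrow{\lambda}G'\cdot H$.
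- If $D$ is done and $H\xrightarrow{(e,a,K)}H'$, then $D\cdot H\xrightarrow{(e,a,K\cup \mathit{ev}(D))}D\cdot H'$.

By guardedness, a history has no moves iff it is done. It is *normed* if it can reach a history that is done. Normedness of terms is decidable, by the usual least fixed point computation.

**Definition 3.** *History preserving bisimilarity*, $\approx_h$, is the largest symmetric relation on histories such that $G\approx_h H$ implies $\mathit{ev}(G)=\mathit{ev}(H)$, and each move $G\xrightarrow{\lambda}G'$ is matched by a move $H\xrightarrow{\lambda}H'$ with $G'\approx_h H'$.

On processes this is the usual notion. Corresponding events have received the same name, so that the isomorphism between the two causal orders is the identity.

**Proposition 2.** The equivalence $\approx_h$ preserves being done and being normed, and is a congruence for $\cdot$ and $\parallel$. Modulo $\approx_h$, both operators are associative with unit $\varepsilon$, and $\parallel$ is commutative. Moreover, $G\cdot H\approx_h G$ if $G$ is not normed.

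*Proof.* Being done means having no moves, which gives the first claim. Given that, the pairs $(G\cdot H,G'\cdot H')$ with $G\approx_h G'$ and $H\approx_h H'$ form a bisimulation, and likewise for $\parallel$. For each of the laws, its instances form a bisimulation. ∎

From here on, terms are taken modulo associativity, commutativity of $\parallel$, and the unit laws.

A *run* of a process $t$ is a nonempty finite sequence of moves, leading to some history $H$. Its pomset is given by the actions and causes of its events. Its *residual* is the process obtained from $H$ by replacing all events by $\varepsilon$. Pomset bisimilarity of processes is defined as in Definition 1, with residuals in the role of final markings.

## 6 Pomset bisimilarity on PA is undecidable

For a term $A$ without $\parallel$, let $L(A)$ be the set of action sequences that lead from $A$ to termination. By Greibach normal form, each nonempty context-free language without the empty word is effectively of this form, for a specification in which all terms are normed. Inclusion of such languages is undecidable [BPS61].

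**Theorem 3.** Pomset bisimilarity is undecidable on PA, even when all terms are normed.

*Proof.* Given $A$ and $B$ as above, and fresh actions $a,b,c$, let
$$\begin{aligned}
v&=(b\parallel a\cdot B\cdot c)\;+\;b\cdot a\cdot A\cdot c\;+\;a\cdot(b\parallel A\cdot c)\;+\;(b\parallel a\cdot A)\cdot c,\\
u&=(b\parallel a\cdot A\cdot c)\;+\;v .
\end{aligned}$$
I show that $u$ and $v$ are pomset bisimilar iff $L(A)\subseteq L(B)$.

For $w\in L(A)$, the term $u$ has a run with the pomset $p_w$ of Lemma 2. In the last three summands of $v$, the action $b$ is ordered with $a$ or with $c$. So $v$ has such a run only if $w\in L(B)$.

Conversely, assume the inclusion. Each run of $v$ is a run of $u$, with the same residual. A run of $b\parallel a\cdot A\cdot c$ is answered by

- the second summand of $v$, if it consists of $b$ alone;
- the third summand, if it does not contain $b$;
- the fourth summand, if it contains $a$ and $b$ but not $c$;
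- the first summand, if it contains $a$, $b$ and $c$.

In the first three cases the answer uses the same moves of $A$. In the last case the pomset is $p_w$ with $w\in L(A)\subseteq L(B)$, and both residuals are $\varepsilon$. In all cases the pomsets are equal and the residuals identical. So the identity relation together with $(u,v)$ is a pomset bisimulation. ∎

## 7 A linking-based characterisation of history preserving bisimilarity

Castellani and Hennessy [CH89] split the result of a move into a local and a concurrent part. In the presence of sequential composition, a move leaves behind a longer list of parts. I show that $\approx_h$ links these parts one by one.

A move of a term $t$ leads to a history that is built from the new event $e$ by successively applying operations "$\cdot\,u$" and "$\parallel u$". Normalise it as follows:

1. Group consecutive operations of the same kind.
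2. Delete each sequential group that follows a parallel group and whose left operand is not normed.
3. Group again, and pad both ends with $\varepsilon$ if needed.

By Proposition 2 the outcome is $\approx_h$-equivalent to the original history. It has the form
$$\big(\cdots((e\cdot t_0\parallel q_1)\cdot t_1\parallel q_2)\cdots\parallel q_k\big)\cdot t_k ,$$
to be read as $e\cdot t_0$ when $k=0$. Here only $t_0$ and $t_k$ can be $\varepsilon$. If $j\geq1$ and $t_j\ne\varepsilon$, then $t_0,q_1,\dots,t_{j-1},q_j$ are all normed.

I call this history, together with the action performed, a *spine* of $t$. Its *length* is $k$, and its *components* are the $t_j$ and $q_j$. A term $t$ has at least one and at most $\mu(t)$ spines, and they can be computed.

**Definition 4.** A *linked bisimulation* is a symmetric relation $\mathcal R$ on processes with the following property. If $t\mathrel{\mathcal R}t'$, then for each spine of $t$ there is a spine of $t'$, with the same action and length, such that all links $(t_j,t'_j)$ and $(q_j,q'_j)$ between corresponding components are in $\mathcal R$.

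Like Definition 2, this makes no mention of causes.

**Theorem 4.** On processes, $\approx_h$ is the largest linked bisimulation.

The proof needs three lemmas. Call a move *initial* if it has no causes. Let the *width* $\mathit{wd}(G)$ be the maximal length of a sequence of initial moves from $G$. It is invariant under $\approx_h$ and additive over $\parallel$. For a term $t$ one has $1\le \mathit{wd}(t)\le\mu(t)$.

**Lemma 3.**

1. If $D$ and $D'$ are done and $D\cdot t\approx_h D'\cdot t'$, then $t\approx_h t'$.
2. If $G\parallel H\approx_h G'\parallel H'$, $\;\mathit{ev}(G)=\mathit{ev}(G')$ and $\mathit{wd}(G)=\mathit{wd}(G')=0$, then $H\approx_h H'$.

*Proof.* (1) The prefixes $D$ and $D'$ merely add the same events to all sets of causes.

(2) A move of $H$ has no cause in $\mathit{ev}(G)$, whereas every move of $G'$ has one. So a move of $H$ is answered in $H'$, and vice versa. Hence, for fixed $G$ and $G'$, the pairs $(H,H')$ satisfying the hypothesis form a bisimulation. ∎

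Call a spine *serial* if $k=0$ or $t_k\neq\varepsilon$. Each spine can be written uniquely as $S\parallel q$ with $S$ serial, where $q=\varepsilon$ iff the spine is serial itself.

**Lemma 4.** Let $S,S'$ be serial spines and $q,q'$ processes. If $S\parallel q\approx_h S'\parallel q'$, then $S\approx_h S'$ and $q\approx_h q'$.

*Proof.* Let $S$ have length $k$ and components $t_j,q_j$, and use primes for $S'$.

*An invariant.* Consider a run from $S\parallel q$ that ends in a move having $e$ among its causes. Count the causes of that move that were created, during this run, by initial moves. Let $m$ be the largest count obtainable, or $0$ if there is no such run. As $m$ is defined in terms of the labels of moves, it is the same for $S'\parallel q'$.

For a normed term $u$, let $\nu(u)\geq1$ be the largest number of initial moves in a terminating run of $u$. A move having $e$ among its causes takes place in some $t_j$. Its causes that were created by initial moves, other than $e$, stem from terminating runs of $q_1,\dots,q_j$. So its count is at most $\nu(q_1)+\dots+\nu(q_j)$.

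If $k\ge1$, this bound is attained for $j=k$, because $t_k\ne\varepsilon$ and everything to its left is normed. Hence
$$m=\sum_{j=1}^{k}\nu(q_j)=\sum_{j=1}^{k'}\nu(q'_j).$$
In particular, $k=0$ iff $k'=0$.

*The serial parts.* Perform $\mathit{wd}(q)$ initial moves in $q$. This yields a history $Q$ with $\mathit{wd}(Q)=0$. Consider a matching sequence of moves from $S'\parallel q'$.

Suppose that one of the matching moves, creating the event $f$, takes place in $S'$. Being initial, it takes place in some $q'_j$. So $k'\geq1$ and $k\geq1$. From $S\parallel Q$ there is a run within $S$ whose last move has count $m$, and has $e$ but not $f$ among its causes. The matching last move on the right must take place in some $t'_i$ with $i<j$. Its count is then at most $\nu(q'_1)+\dots+\nu(q'_i)<m$, a contradiction.

So all matching moves take place in $q'$, and yield some $Q'$ with $S\parallel Q\approx_h S'\parallel Q'$. This shows $\mathit{wd}(q')\ge \mathit{wd}(q)$, and by symmetry the two widths are equal. Hence $\mathit{wd}(Q')=0$, and Lemma 3(2) gives $S\approx_h S'$.

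*The parallel parts.* If $k=k'=0$, then $S$ and $S'$ have width $0$, and Lemma 3(2) gives $q\approx_h q'$.

Otherwise, starting from $S\parallel q$, run everything to the left of $t_k$ to completion, and perform one move of $t_k$. This yields $S_1\parallel q$ with $\mathit{wd}(S_1)=0$. The last move has $e$ and all other events of this run as causes. So the entire matching run takes place in $S'$, and yields some $S'_1\parallel q'$.

Comparing widths, and using $\mathit{wd}(q)=\mathit{wd}(q')$, gives $\mathit{wd}(S_1')=0$. Again Lemma 3(2) applies. ∎

**Lemma 5.** Let $S\approx_h S'$ be serial spines. Then one of the following holds:

- $S=e\cdot t$ and $S'=e\cdot t'$ with $t\approx_h t'$;
- both have positive length, and $S=P\cdot t$ and $S'=P'\cdot t'$, where $t,t'$ are the last components, $P\approx_h P'$ and $t\approx_h t'$.

*Proof.* A spine has length $0$ iff it has width $0$. For length $0$ the claim is Lemma 3(1).

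Otherwise, consider all pairs $(P_1,P_1')$, reachable from $P$ and $P'$ respectively, with $P_1\cdot t\approx_h P'_1\cdot t'$. I claim that $P_1$ is done iff $P_1'$ is.

Suppose that $P_1$ is done and $P_1'$ is not. Then every move of $P_1\cdot t$ has all existing events as causes. The history $P'_1$ has the form $G\parallel H$, where $G$ contains $e$ and $H$ stems from $q'_{k'}\ne\varepsilon$.

- If $H$ has no events, it has an initial move.
- If $H$ has events, any move of $P_1'$ lacks, among its causes, the events on the other side of $\parallel$.

In both cases $P'_1\cdot t'$ has a move that cannot be matched. The converse is symmetric, so the claim holds.

As long as $P_1$ and $P'_1$ are not done, the moves of $P_1\cdot t$ and $P'_1\cdot t'$ are those of $P_1$ and $P_1'$. So the pairs considered form a bisimulation, and $P\approx_h P'$. Since $P$ is normed, one of these pairs consists of histories that are done. Lemma 3(1) now gives $t\approx_h t'$. ∎

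*Proof of Theorem 4.* Let $t\approx_h t'$. Each spine of $t$ is equivalent to a spine of $t'$ with the same action. Apply Lemmas 4 and 5 alternately, from the outside inwards. Each application removes one component from both spines, and shows the two removed components to be equivalent. Since $\varepsilon$ is equivalent to no term, the spines have the same length, and all corresponding components are equivalent. So $\approx_h$ is a linked bisimulation.

Conversely, let $\mathcal R$ be a linked bisimulation. Relate two histories by $\widehat{\mathcal R}$ if they arise from one expression, built from events and holes by $\cdot$ and $\parallel$, by filling each hole with the two sides of a link from $\mathcal R$. This shared expression plays the role of the shared causal net in the process-based characterisation of [vG15].

Related histories have the same events. Moreover, one is done iff the other is, because $\mathcal R$ can relate $\varepsilon$ only to $\varepsilon$. So the same holes are ready to move on both sides, and they have the same events as causes.

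A move in a hole replaces the process in that hole, up to $\approx_h$, by one of its spines. Answer it in the same hole, with the spine given by Definition 4. The two moves have the same label. Up to $\approx_h$, the resulting histories again arise from one expression, in which the old link has been replaced by the links between the components of the two spines. Here I use that $\approx_h$ is a congruence.

Thus $\widehat{\mathcal R}$ is a bisimulation up to $\approx_h$, and is therefore contained in $\approx_h$ [Mil89]. It contains $\mathcal R$. ∎

## 8 History preserving bisimilarity on PA is decidable

A *BPA system* is a finite set of rules $X\xrightarrow{x}\gamma$, with $X$ a symbol and $\gamma$ a word of symbols, and at least one rule per symbol. It induces the transitions $X\alpha\xrightarrow{x}\gamma\alpha$ between words. Bisimilarity of two words is decidable [CHS95] in doubly exponential time [BCS95, Jan13], and is EXPTIME-hard [Kie13].

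The plan is to move all but the last component of a spine into the label of a BPA rule. Labels are then compared modulo an equivalence that is refined until it is stable. A similar refinement is used for BPP in [FJLS10].

**Theorem 5.** History preserving bisimilarity is decidable on PA. It is EXPTIME-hard, and can be decided in triply exponential time.

*Proof.* Fix a specification and two terms to be compared, of total size $n$. By a *subterm* I mean a subterm of this input.

*Atoms.* An *atom* is a term that is not a sequential composition. Each process is a word of atoms. Let $W\le 2^n$ be the largest value of $\mu$ on a subterm. Let $\mathcal A$ consist of the atoms that are subterms, and of all parallel compositions $q$ of two or more subterms with $\mu(q)\le W$. This set has size $2^{O(n^2)}$.

In a spine of an atom $A\in\mathcal A$, each $t_j$ is a sequential composition of subterms. Each $q_j$ is a parallel composition of one or more subterms, with $\mu(q_j)<\mu(A)\le W$. So all components are words over $\mathcal A$, as are the two input terms.

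*Heads and tails.* The *tail* of a spine is its last component $t_k$. Its *head* is the list of its action and its other components. Call the spine *open* if all components in its head are normed, and *closed* otherwise. A closed spine has tail $\varepsilon$.

The spines of a word $A\alpha$ arise from those of $A$: an open spine gets $\alpha$ appended to its tail, and a closed spine stays as it is. Let $\mathcal T$ be the finite set of components that occur in the heads of spines of atoms in $\mathcal A$.

*The BPA systems.* For an equivalence $E$ on $\mathcal T$ and a head $h$, obtain $[h]_E$ by replacing each component by its $E$-class. Define a BPA system with the symbols $\mathcal A\cup\{\bot\}$ and these rules:

- $A\xrightarrow{[h]_E}\gamma$ for each open spine of $A$ with head $h$ and tail $\gamma$;
- $A\xrightarrow{[h]_E}\bot$ for each closed spine of $A$ with head $h$;
- $\bot\xrightarrow{\bot}\bot$.

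Let $\sim_E$ be its bisimilarity, and let $F(E)$ be the restriction of $\sim_E$ to $\mathcal T$. A coarser $E$ identifies more labels, so $\sim_E$ and $F(E)$ are monotone in $E$. Iterating $F$ from the universal relation therefore yields its greatest fixed point $E^*$, within $|\mathcal T|$ rounds. Each round can be computed.

I claim that $\sim_{E^*}$ and $\approx_h$ coincide on words over $\mathcal A$.

*From $\sim_{E^*}$ to $\approx_h$.* The transitions of a word over $\mathcal A$ correspond to its spines. Let two transitions of bisimilar words match each other. Then the two spines have the same action and length. Their head components are related by $E^*=F(E^*)$, and thus by $\sim_{E^*}$.

One target starts with $\bot$ iff the other does, since only such words have a transition labelled $\bot$. So either both spines are closed, with tail $\varepsilon$, or both are open, with tails related by $\sim_{E^*}$. Hence $\sim_{E^*}$, restricted to words over $\mathcal A$, is a linked bisimulation. By Theorem 4 it is contained in $\approx_h$.

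*From $\approx_h$ to $\sim_{E^*}$.* Let $E$ be the restriction of $\approx_h$ to $\mathcal T$. Consider $\approx_h$ on words over $\mathcal A$, together with all pairs $(\bot\alpha,\bot\beta)$. By Theorem 4, and since $\approx_h$ preserves normedness, this is a bisimulation in the BPA system for $E$. Hence $E\subseteq F(E)$, and so $E\subseteq E^*$. On words over $\mathcal A$ it follows that ${\approx_h}\subseteq{\sim_E}\subseteq{\sim_{E^*}}$.

*Complexity.* The algorithm makes exponentially many bisimilarity checks on BPA systems of exponential size. This gives the upper bound. On terms without $\parallel$, each move has all earlier events as causes, so that $\approx_h$ is ordinary bisimilarity. The lower bound therefore follows from [Kie13]. ∎

## 9 Conclusion

This paper settles the complexity of pomset bisimilarity on finite safe nets, left open in [JM96], and separates it from history preserving bisimilarity on PA.

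- Pomset bisimilarity is EXPSPACE-complete on finite safe nets, by Theorem 2.
- It is undecidable on normed PA, by Theorem 3.
- History preserving bisimilarity on PA can be characterised by links between components, by Theorem 4.
- As a consequence it is decidable on all of PA, by Theorem 5.

Three questions remain. The decoys do not work for the ST-variant of pomset bisimilarity, in which a move may end while an action is still running, and I make no claim about that variant. Theorem 3 uses a choice between parallel compositions; unlike Theorem 5, it says nothing about specifications in which every choice is between prefixed terms. Finally, the two bounds of Theorem 5 do not match.
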